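# Anomalies in the on-shell extension of distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a solution of a linear system on $\mathbb R^n\setminus\{0\}$ extends to a solution on $\mathbb R^n$. The criterion of Bahns and Wrochna is extended to arbitrary finite systems and to extensions of arbitrary degree of divergence. The loss of degree can exceed any prescribed function, and the existence of an extension is undecidable in general.

We then consider systems made of an arbitrary Lie algebra of linear symmetries and covariant equations with constant coefficients. After the scaling directions are split off, the obstructions that actually occur are exactly the torsion elements of a module over the invariant polynomials. As a consequence, we characterise the connected linear Lie groups for which every invariant distribution of finite degree has an invariant extension.

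## 1 Introduction

Renormalisation in the sense of Epstein and Glaser [EG] proceeds by extending distributions from $\dot{\mathbb R}^n:=\mathbb R^n\setminus\{0\}$ to $\mathbb R^n$. These distributions obey equations that express covariance, scaling or a field equation, and one would like to keep those equations. Bahns and Wrochna [BW] brought all such requirements into one question:

> Given operators $Q^1,\dots,Q^k$ and a distribution $u$ on $\dot{\mathbb R}^n$ annihilated by all of them, is there an extension of $u$ to $\mathbb R^n$ with the same property?

Such an extension is called *on-shell*. Their main theorem [BW, Thm. 3.6] is a finite-dimensional test for one operator and for extensions with the same degree of divergence as $u$. They treat several operators when these commute or can be replaced by Casimir operators. This leaves open the case of general systems, the effect of the restriction on the degree, and the question of which obstructions (*anomalies*) are produced by actual solutions.

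Theorem 3.1 removes both restrictions and gives a linear map which produces an on-shell extension of least degree whenever one exists. This part is linear algebra. The resulting test is no longer finite, and Theorem 3.3 shows that this cannot be avoided.

Our main results, Theorems 4.4 and 4.5, concern the third question. Take any Lie algebra $\mathfrak g$ of operators $Ax\cdot\partial+B$, together with any covariant system with constant coefficients. No reductivity or algebraicity is assumed. Let $\mathfrak g_0\subset\mathfrak g$ be the ideal which preserves the modulus of every semi-invariant polynomial in momentum space. For example, if $\mathfrak g$ consists of Lorentz transformations and dilations, then $\mathfrak g_0$ is the Lorentz algebra. We prove the following.

- For the system with symmetry $\mathfrak g_0$, a class is an anomaly if and only if it is nonzero and is annihilated by a nonzero invariant polynomial.
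- For every $\mathfrak g$, this yields a necessary and sufficient condition for all solutions to extend, if logarithms are allowed in the scaling directions $\mathfrak g/\mathfrak g_0$.
- It yields a necessary and sufficient condition for strict covariance in all but one case. Invariant scalar distributions, completely reducible actions and single generators are settled completely. In the remaining case, an example shows that the answer depends on a period integral.

Let us indicate what was known. Residues obstructing homogeneous extensions appear in [Hö, §3.2] and were developed in [NST, Da]. Almost homogeneous extensions are constructed in [HW] and Lorentz covariant ones in [DF], and a cohomological view of the obstructions is taken in [Ni]. Without symmetries, Theorem 4.4 is a classical consequence of the theory of systems with constant coefficients [Pa]. Invariant fundamental solutions were obtained from complex powers of polynomials in [Ra]. Such powers are used in [GSS] to extend equivariant distributions up to generalised invariance; see [Xi] for a recent extension theorem on flag varieties. We borrow this method for the existence half of Theorem 4.4. The converse half says that every anomaly comes from a rational function in momentum space (Proposition 4.3). To our knowledge it is new, as is the resulting classification.

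Section 2 fixes the terminology and lists the results we quote. Section 3 deals with general systems and the loss of degree. Section 4 treats covariant systems and ends with applications. Section 5 says what remains open.

## 2 Preliminaries

### 2.1 Notations

The letters $E,F,\mathbf F$ denote finite-dimensional complex vector spaces. We write $\mathcal D'_0(E)$ for the $E$-valued distributions supported at $0$, and $\mathcal D'_0(E)_{\le s}$ for those of order at most $s$. We set $D=-i\partial$, $\mathcal P=\mathbb C[\xi_1,\dots,\xi_n]$ and $\mathcal K=\mathbb C(\xi_1,\dots,\xi_n)$. The map $p\mapsto\check p:=p(D)\delta$ identifies $\mathcal P\otimes E$ with $\mathcal D'_0(E)$. "Generic" means outside a proper algebraic subset.

### 2.2 Degree of divergence and residues

The *degree of divergence* $\deg u$ is the infimum of all $\omega$ such that $\lambda^{\omega+n}u(\lambda\,\cdot)\to0$ as $\lambda\searrow0$. On $\mathcal D'_0(E)$ it equals the order. Every distribution on $\mathbb R^n$ has $\deg u<\infty$, since it has finite order near $0$. Conversely, a distribution on $\dot{\mathbb R}^n$ with $\deg u<\infty$ has an extension of the same degree [BF].

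Following [BW], an operator has *essential order at most $\kappa$* if it raises the degree by at most $\kappa$ and is the transpose of an operator on $C^\infty(\mathbb R^n)$ acting continuously on $\mathcal D(\mathbb R^n)$ and on $\mathcal D(\dot{\mathbb R}^n)$. Differential operators with smooth coefficients are examples. A *system* is a finite matrix
$$\mathbf Q:\mathcal D'(\mathbb R^n,E)\to\mathcal D'(\mathbb R^n,\mathbf F)$$
of such operators. A family $Q^1,\dots,Q^k$ is regarded as a column.

Let $\mathbf Qu=0$ on $\dot{\mathbb R}^n$ and $\deg u<\infty$. For any extension $\dot u$, the class
$$\operatorname{Res}u:=[\mathbf Q\dot u]\in\operatorname{Coker}\mathbf Q:=\mathcal D'_0(\mathbf F)/\mathbf Q\mathcal D'_0(E)$$
depends only on $u$. A nonzero residue is an *anomaly*, and $\mathbf Q$ is *anomaly-free* if it has none. The class of $f\in\mathcal D_0'(\mathbf F)$ is a residue if and only if $\mathbf Qu=f$ has a solution in $\mathcal D'(\mathbb R^n,E)$.

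### 2.3 Quoted results

- **(B)** If $P\neq0$ is a polynomial with $P\ge0$ on $\mathbb R^n$, then $s\mapsto P^s$ continues meromorphically to $\mathbb C$ with values in $\mathcal S'(\mathbb R^n)$ [Be].
- **(C)** If $\mathfrak l$ is the Lie algebra of a connected linear Lie group and $\mathfrak h$ is that of its Zariski closure, then $[\mathfrak h,\mathfrak h]=[\mathfrak l,\mathfrak l]$ (Chevalley; see [Bo, §7]).
- **(R)** For an algebraic group acting on an irreducible complex variety, the field of rational invariants has transcendence degree equal to the codimension of a generic orbit (Rosenlicht; see [PV, §2]).

We also use the basic theory of tori [Bo]. A connected commutative linear algebraic group over $\mathbb R$ is the product of a torus and a vector group. A torus is an almost direct product of a split and an anisotropic torus. Maximal tori defined over $\mathbb R$ exist, and surjective homomorphisms map them onto maximal tori.

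## 3 On-shell extension problem

### 3.1 On-shell extension — arbitrary systems

The algebraic dual of $\mathcal D'_0(\mathbf F)$ is the space of formal power series $\mathbb C[[x]]\otimes\mathbf F^*$, on which the transpose $\mathbf Q^{\rm t}$ acts. Let $\mathbf Q$ have essential order at most $\kappa$, and denote by
$$M_s:\mathcal D'_0(E)_{\le s}\to\mathcal D'_0(\mathbf F)_{\le s+\kappa}$$
its restriction. Choose scalar products on these two spaces. As in [BW], put $p_s(z)=\prod_\lambda(1-z/\lambda)$, where $\lambda$ runs over the nonzero eigenvalues of $M_sM_s^*$.

**Theorem 3.1.** Let $\mathbf Qu=0$ on $\dot{\mathbb R}^n$, let $r=\deg u<\infty$, and let $\dot u$ be any extension of degree $r$.

1. For each $s\ge r$ the following are equivalent:
   - a) $u$ has an on-shell extension of degree at most $s$;
   - b) $\langle\mathbf Q\dot u,f\rangle=0$ for every formal series $f$ such that $\mathbf Q^{\rm t}f$ has no terms of degree $\le s$;
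   - c) $p_s(M_s^*\mathbf Q)\dot u$ is an on-shell extension of $u$.
2. An on-shell extension exists if and only if $\operatorname{Res}u=0$. This holds if and only if $\langle\mathbf Q\dot u,f\rangle=0$ for all formal solutions of $\mathbf Q^{\rm t}f=0$.
3. There is a linear map $\mathcal R$, depending only on $\mathbf Q$, such that $\mathcal R\dot u$ is an on-shell extension of least possible degree whenever $\operatorname{Res}u=0$.

**Proof.** 1. The extensions of degree at most $s$ are the distributions $\dot u-z$ with $z\in\mathcal D'_0(E)_{\le s}$. So a) means $\mathbf Q\dot u\in\operatorname{Ran}M_s$. The series in b) form the annihilator of $\operatorname{Ran}M_s$, hence a)$\Leftrightarrow$b). The distribution in c) differs from $\dot u$ by an element of $\operatorname{Ran}M_s^*$. Its image under $\mathbf Q$ is $p_s(M_sM_s^*)\mathbf Q\dot u$, which is the orthogonal projection of $\mathbf Q\dot u$ onto $(\operatorname{Ran}M_s)^\perp$. Hence a)$\Leftrightarrow$c).

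2. The same argument applies, since the formal solutions form the annihilator of $\mathbf Q\mathcal D'_0(E)$.

3. Let $Z$ be the kernel of $\mathbf Q$ on $\mathcal D'_0(E)$. In the space of homogeneous elements of order $k$, choose a complement $\mathcal C_k$ to the leading parts of the elements of $Z$ of order $k$. Put $\mathcal C=\bigoplus_k\mathcal C_k$. Induction on the order gives $\mathcal D'_0(E)_{\le s}=Z_{\le s}\oplus\mathcal C_{\le s}$ for all $s$.

On the linear space of all $v\in\mathcal D'(\mathbb R^n,E)$ with $\mathbf Qv\in\mathbf Q\mathcal D'_0(E)$, define $\mathcal Rv=v-z$, where $z$ is the unique element of $\mathcal C$ with $\mathbf Qz=\mathbf Qv$. If $u$ has an on-shell extension of degree $s$, then $s\ge r$ and $\mathbf Q\dot u\in\operatorname{Ran}M_s$. For $v=\dot u$ we get $z\in\mathcal C_{\le s}$, so $\deg\mathcal R\dot u\le s$. ∎

For one operator and $s=r$, part 1 is [BW, Thm. 3.6], and its proof follows theirs. Part 3 needs none of the hypotheses on $Q^{\rm t}$ under which a linear map is obtained in [BW, Prop. 3.7].

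**Remark 3.2.** Suppose that each row of $\mathbf Q$ is a differential operator homogeneous under dilations. If $\mathbf Q\dot u=\mathbf Qz$ with $z\in\mathcal D_0'(E)$, then the homogeneous components of $z$ of order greater than $r$ are annihilated by $\mathbf Q$ and can be dropped. For such systems, $\operatorname{Res}u=0$ already gives an on-shell extension of degree $r$.

### 3.2 Loss of degree

One might hope that in general it suffices to test a single $s$, bounded in terms of $r$. The next theorem rules this out. Its second part adapts a coding of Diophantine equations known for power series solutions [DL, Thm. 4.11].

**Theorem 3.3.**

1. Let $(\omega_r)_{r\in\mathbb N_0}$ be any real sequence. There are a scalar second order operator $Q$ on $\mathbb R^3$, with analytic coefficients and essential order $0$, and solutions $u_r$ on $\dot{\mathbb R}^3$ of degree $r$ with the following property. Each $u_r$ has on-shell extensions, and all of them have degree greater than $\omega_r$.
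2. Let $u$ be the measure $dy_1/y_1$ on a coordinate half-axis in $\dot{\mathbb R}^n$. No algorithm decides, given $n$ and a scalar operator with integer polynomial coefficients which annihilates $u$, whether $u$ has an on-shell extension.

**Proof.** Use coordinates $(t,y)\in\mathbb R\times\mathbb R^m$. Let $e_{k,\alpha}$ be the distribution that extracts the Taylor coefficient of $t^ky^\alpha$. For a polynomial $d$, let $\Theta$ be the transpose of $d(t\partial_t,y_1\partial_1,\dots,y_m\partial_m)$. Let $h(y)$ have Taylor coefficients $h_\beta$, with $h_\beta=0$ for $\beta\notin\mathbb N_0^m$. Then
$$(\Theta-th)e_{k,\alpha}=d(k,\alpha)e_{k,\alpha}-\sum_\beta h_{\alpha-\beta}\,e_{k-1,\beta},\qquad e_{-1,\beta}:=0.$$
Put $J_k=\{\alpha:d(k,\alpha)=0\}$ and assume $J_k=\emptyset$ for $k\ge2$. For $\beta\in J_0$ consider the equation
$$(\Theta-th)z=e_{0,\beta},\qquad z=\sum z_{k,\alpha}e_{k,\alpha}\in\mathcal D'_0.\tag{3.1}$$
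Looking at the largest $k$ that occurs, we see that a solution has no terms with $k\ge2$, and that its terms with $k=1$ have $\alpha\in J_1$. The coefficient of $e_{0,\beta}$ in (3.1) then gives:

(i) A solution contains some $e_{1,\alpha}$ with $\alpha\in J_1$ and $h_{\alpha-\beta}\ne0$.

Conversely, every $e_{0,\beta'}$ with $\beta'\notin J_0$ is the image of a multiple of itself. Therefore:

(ii) If $\alpha\in J_1$, $h_{\alpha-\beta}\neq0$, and $h_{\alpha-\beta'}=0$ for all other $\beta'\in J_0$, then (3.1) has a solution of order $|\alpha|+1$.

Define $\ell\in\mathcal D'(\mathbb R)$ by $\langle\ell,\varphi\rangle=\int_0^\infty\varphi'(y)\log y\,dy$. It has degree $0$, equals $-1/y$ for $y>0$, vanishes for $y<0$, and satisfies $\langle\ell,y\varphi'\rangle=\varphi(0)$.

1. Choose strictly increasing integers $N_r\ge\max(r,\omega_r)$. Take $m=2$ and
$$d(k,\alpha)=\alpha_2-k\alpha_1+\sqrt2\,k(k-1),\qquad h=\sum_r\frac{y_1^{N_r-r}y_2^{N_r}}{N_r!},\qquad Q=\Theta-th.$$
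The function $h$ is entire. We have $J_0=\{(r,0):r\in\mathbb N_0\}$, $J_1=\{(j,j):j\in\mathbb N_0\}$, and $J_k=\emptyset$ for $k\geq2$. Moreover $h_{(j,j)-(r,0)}\ne0$ exactly when $j=N_r$.

Let $\dot u_r=\delta(t)\otimes\frac{(-1)^r}{r!}\delta^{(r)}(y_1)\otimes\ell(y_2)$. This distribution and its restriction $u_r$ to $\dot{\mathbb R}^3$ have degree $r$, and $Q\dot u_r=e_{0,(r,0)}$. By (i) and (ii), the least degree of an on-shell extension of $u_r$ is $2N_r+1$.

2. Given $\Phi\in\mathbb Z[\alpha_1,\dots,\alpha_m]$, take
$$d(k,\alpha)=(1-k)^2(k+|\alpha|)+k\Phi(\alpha)^2,\qquad \pi=\prod_j(1-y_j),\qquad Q=\pi\Theta-t.$$
Now $J_0=\{0\}$, $J_1$ is the zero set of $\Phi$ in $\mathbb N_0^m$, and $J_k=\emptyset$ for $k\ge2$. The distribution $\dot u=-\delta(t)\otimes\ell(y_1)\otimes\delta(y_2,\dots,y_m)$ extends $u$ and satisfies $Q\dot u=-\delta$. The equation $Qz=\delta$ is (3.1) with $h=1/\pi$, all of whose Taylor coefficients equal $1$. By (i) and (ii), $u$ has an on-shell extension if and only if $\Phi$ has a zero in $\mathbb N_0^m$. This is undecidable [Ma]. ∎

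## 4 Covariant systems

We now turn to the systems that arise from linear symmetries and free field equations. Here the anomalies can be determined without knowing any solutions.

### 4.1 Semi-invariants and scaling directions

Let $\mathfrak g$ be a finite-dimensional real Lie algebra with representations $a$ on $\mathbb R^n$, $b$ on $E$ and $b'$ on $F$. For $X\in\mathfrak g$ put
$$R_Xu=\operatorname{div}(a_X^{\rm t}x\;u)+b_Xu,$$
and define $R'_X$ in the same way with $b'$. Every Lie algebra of operators $Ax\cdot\partial+B$, with $A$ real and $B\in\operatorname{End}E$, is of this form. We mark Fourier transformed operators by a hat, so that
$$\hat R_X=L_X+b_X,\qquad L_X:=-(a_X\xi)\cdot\partial_\xi.$$

**Definition 4.1.** A *covariant system* is $\mathbf Qu=\big((R_Xu)_{X\in\mathfrak g},\,Q(D)u\big)$, where $Q\in\mathcal P\otimes\operatorname{Hom}(E,F)$ satisfies $Q(D)R_X=R'_XQ(D)$ for all $X$. The cases $\mathfrak g=0$ and $F=0$ are allowed.

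A *semi-invariant of weight $\chi$* is a nonzero $P\in\mathcal P$ with $L_XP=\chi(X)P$ for all $X$. Set
$$\mathfrak g_0=\{X\in\mathfrak g:\ \operatorname{Re}\chi(X)=0\text{ for all weights }\chi\}.$$
This ideal contains $[\mathfrak g,\mathfrak g]$. Let $\mathcal I\subset\mathcal P$ be the ring of $\mathfrak g_0$-invariant polynomials.

**Lemma 4.2.** Every semi-invariant $P$ of $\mathfrak g_0$ has purely imaginary weight. In particular $P\bar P\in\mathcal I$.

**Proof.** Let $\psi$ be the weight of $P$, and let $W$ be the $\psi$-weight space of $\mathfrak g_0$ in the polynomials of degree at most $\deg P$. As $\mathfrak g_0$ is an ideal, $W$ is $\mathfrak g$-stable by the invariance lemma used in the proof of Lie's theorem. Since $[\mathfrak g,\mathfrak g]$ acts on $W$ by scalars, Lie's theorem gives a $\mathfrak g$-semi-invariant in $W$. Its weight restricts to $\psi$, so $\operatorname{Re}\psi=0$. ∎

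Let $\mathbf Q_0$ be the covariant system formed with $\mathfrak g_0$ in place of $\mathfrak g$. It takes values in $\mathbf F_0=\operatorname{Hom}_{\mathbb R}(\mathfrak g_0,E)\oplus F$. The operator $\hat{\mathbf Q}_0$ commutes with multiplication by $\mathcal I$, so
$$\operatorname{Coker}\mathbf Q_0=(\mathcal P\otimes\mathbf F_0)/\hat{\mathbf Q}_0(\mathcal P\otimes E)$$
is an $\mathcal I$-module. **We denote by $T$ its torsion submodule**, consisting of the classes annihilated by some nonzero element of $\mathcal I$.

### 4.2 Anomalies and torsion

The key step is to replace an arbitrary distributional solution, which need not be tempered, by a rational one. We first make the problem algebraic by passing to a Zariski closure. The new compact directions are handled by averaging, and the new split directions turn out to lie in stabilisers. We then solve the equations over each generic momentum and glue the solutions.

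**Proposition 4.3.** Let $f\in\mathcal P\otimes\mathbf F_0$. If $\mathbf Q_0u=\check f$ has a solution $u\in\mathcal D'(\mathbb R^n,E)$, then $\hat{\mathbf Q}_0w=f$ has a solution $w\in\mathcal K\otimes E$.

**Proof.** Write $f=(c,v)$, so that $R_Xu=\check c(X)$ for $X\in\mathfrak g_0$ and $Q(D)u=\check v$. These equations imply
$$c([X,Y])=\hat R_Xc(Y)-\hat R_Yc(X),\qquad Qc(X)=\hat R'_Xv.\tag{4.1}$$

*Step 1: an algebraic group.* Let $N$ bound the degrees of the polynomials $c(X)$. Consider quadruples
$$\gamma=(A,B,B',q)\in GL_n(\mathbb R)\times GL(E)\times GL(F)\times(\mathcal P_{\le N}\otimes E),$$
with the semidirect product law for which $\gamma\cdot w=B\,w\circ A^{-1}-q$ is an action on functions. The conditions
$$Q(A\xi)B=B'Q(\xi),\qquad Qq=B'v\circ A^{-1}-v\tag{4.2}$$
define a real linear algebraic group $\Gamma$. It acts on distributions and on $\mathbb C^n\times E$ by
$$\langle\gamma\cdot u,\varphi\rangle=B\langle u,\varphi\circ(A^{\rm t})^{-1}\rangle-\langle\check q,\varphi\rangle,\qquad\gamma\cdot(\xi,e)=(A\xi,\,Be-q(A\xi)).$$
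The second action extends to the complexification of $\Gamma$. By (4.2), the first action preserves the equation $Q(D)u=\check v$, and the second preserves
$$\Sigma=\{(\xi,e):Q(\xi)e=v(\xi)\}.$$
An element $Y=(a_Y,b_Y,b_Y',c_Y)$ of the Lie algebra of $\Gamma$ fixes $u$ if and only if $R_Yu=\check c_Y$. It fixes $(\xi,e)$ if and only if $a_Y\xi=0$ and $b_Ye=c_Y(\xi)$.

By (4.1), the elements $(a_X,b_X,b'_X,c(X))$ with $X\in\mathfrak g_0$ form a subalgebra $\mathfrak l$, which fixes $u$. Let $\mathbf H$ be the Zariski closure of the corresponding connected group. It is a connected algebraic group defined over $\mathbb R$, and we write $\mathfrak h$ for its real Lie algebra. It suffices to find an $\mathbf H$-invariant rational section of $\Sigma\to\mathbb C^n$.

*Step 2: the compact directions.* Decompose
$$\mathfrak h/[\mathfrak h,\mathfrak h]=\mathfrak k\oplus\mathfrak s\oplus\mathfrak n$$
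into its anisotropic, split and unipotent parts. Every linear subspace of a vector group is algebraic, so Zariski density implies that $\mathfrak l$ projects onto $\mathfrak n$. The anisotropic part of a maximal torus of $\mathbf H$ gives a compact torus $C$ whose Lie algebra $\mathfrak c$ maps onto $\mathfrak k$.

By (C), $\mathfrak l$ contains $[\mathfrak h,\mathfrak h]$. It is therefore an ideal, and $C$ normalises it. Replacing $u$ by $\int_C\gamma\cdot u\,d\gamma$, we may assume that $u$ is fixed by the ideal
$$\mathfrak m:=\mathfrak l+\mathfrak c,$$
and we still have $Q(D)u=\check v$. The image of $\mathfrak m$ together with $\mathfrak s$ spans $\mathfrak h/[\mathfrak h,\mathfrak h]$.

*Step 3: the split directions.* A subscript $\xi$ will denote the stabiliser of $\xi$. We claim that for almost every $\xi\in\mathbb R^n$ there is a torus $\mathbf S_\xi\subset\mathbf H_\xi$, with real Lie algebra $\mathfrak s_\xi$, such that
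$$\mathfrak h_\xi=\mathfrak m_\xi+\mathfrak s_\xi.\tag{4.3}$$

Let $\mathbf S$ be the largest split torus quotient of $\mathbf H$; its Lie algebra is $\mathfrak s$. Let $\chi$ be a nontrivial character of $\mathbf S$, and let $\rho$ be the generic rank of $Y\mapsto a_Y\xi$ on $\mathfrak h$. Suppose that $Y\mapsto(a_Y\xi,d\chi(Y))$ also has generic rank $\rho$. Then the generic orbits of the action $(\xi,t)\mapsto(A\xi,\chi(\gamma)t)$ of $\mathbf H$ on $\mathbb C^{n+1}$ have dimension $\rho$. By (R), applied to $\mathbb C^n$ and to $\mathbb C^{n+1}$, there is a rational invariant which depends on $t$.

Write this invariant as a quotient of coprime polynomials. Both are semi-invariant with the same character. Expand them in powers of $t$. At least two different powers occur, and their coefficients are semi-invariants in $\mathcal P$ whose weights differ by a nonzero integer multiple of $d\chi$. On $\mathfrak l$ these weights are imaginary by Lemma 4.2, whereas $d\chi$ is real. So $d\chi$ vanishes on $\mathfrak l$, and Zariski density makes $\chi$ trivial. This is a contradiction.

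Hence $d\chi(\mathfrak h_\xi)\neq0$ for generic $\xi$. There are only countably many characters, so for almost every real $\xi$ the identity component of $\mathbf H_\xi$ maps onto $\mathbf S$. The split part $\mathbf S_\xi$ of a maximal torus of $\mathbf H_\xi$ then maps onto $\mathbf S$ as well. The image of $\mathfrak s_\xi$ in $\mathfrak h/[\mathfrak h,\mathfrak h]$ is thus $\mathfrak s$. By Step 2, $\mathfrak h=\mathfrak m+\mathfrak s_\xi$, and (4.3) follows.

*Step 4: solutions over a point.* Regard $\mathcal D'(\mathbb R^n)$ as a $\mathcal P$-module through $p(D)$. Localising the injection $p\mapsto\check p$ gives an injection of $\mathcal K$-vector spaces $\mathcal K\to\mathcal K\otimes_{\mathcal P}\mathcal D'(\mathbb R^n)$. A left inverse of it yields a $\mathcal P$-linear map
$$\Lambda:\mathcal D'(\mathbb R^n)\to\mathcal K,\qquad\Lambda\check p=p.$$
Put $w_0=\Lambda u\in\mathcal K\otimes E$. Then $Qw_0=v$.

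Let $Y_j$ be a basis of $\mathfrak m$, and let $p_j$ be real polynomials with $\sum_jp_j(\xi)a_{Y_j}\xi=0$. Then $\sum_jp_jL_{Y_j}=0$, which gives the identity of differential operators
$$\sum_jp_j(D)R_{Y_j}=\sum_jp_j(D)b_{Y_j}.$$
Apply it to $u$, and then apply $\Lambda$. The result is $\sum_jp_j(b_{Y_j}w_0-c_{Y_j})=0$. For generic real $\xi$, the elements $\sum_jp_j(\xi)Y_j$ obtained from all such relations exhaust $\mathfrak m_\xi$. So $\mathfrak m_\xi$ fixes the point $(\xi,w_0(\xi))$ of the fibre $\Sigma_\xi$.

The fixed points of $\mathfrak m_\xi$ in $\Sigma_\xi$ therefore form a nonempty affine space. It is preserved by $\mathbf S_\xi$, because $\mathfrak m_\xi$ is an ideal of $\mathfrak h_\xi$. An algebraic action of a torus by affine maps has a fixed point, by complete reducibility. By (4.3), $\mathfrak h_\xi$ has a fixed point in $\Sigma_\xi$ for almost every real $\xi$.

Choose polynomial maps $\mathbb R^n\to\mathfrak h$ whose values form a basis of $\mathfrak h_\xi$ for generic $\xi$. The fixed point condition becomes an inhomogeneous linear system with polynomial coefficients. It is solvable at a Zariski dense set of points, hence over $\mathcal K$. We obtain a rational section $w_1$ of $\Sigma$ such that, for generic $\xi\in\mathbb C^n$, the point $(\xi,w_1(\xi))$ is fixed by the Lie algebra of $\mathbf H_\xi$.

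*Step 5: gluing.* We average over a quasi-section, a standard device in invariant theory [PV, §2]. Let $V\subset\mathbb C^n$ be an affine subspace through a generic point, complementary to the tangent space of the orbit at that point. On the irreducible variety $M=\mathbf H\times V$, define a morphism $\mu$ and a rational map $W$ by
$$\big(\mu(\gamma,\sigma),W(\gamma,\sigma)\big)=\gamma\cdot(\sigma,w_1(\sigma)).$$
At a generic point $d\mu$ is onto, and its kernel consists of the vectors $(\gamma Y,0)$ with $Y$ in the Lie algebra of $\mathbf H_\sigma$. By Step 4, $dW$ vanishes on this kernel. Hence $\mu$ embeds $\mathcal K$ in $\mathbb C(M)$, and by the Jacobian criterion the components of $W$ are algebraic over $\mathcal K$.

Let $\mathcal K'$ be the algebraic closure of $\mathcal K$ in $\mathbb C(M)$. It is a finite extension, so we may put
$$w=[\mathcal K':\mathcal K]^{-1}\operatorname{Tr}_{\mathcal K'/\mathcal K}W.$$
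Left translation by $\gamma\in\mathbf H$ induces an automorphism $\gamma^*$ of $\mathbb C(M)$. It preserves $\mathcal K$ and $\mathcal K'$, and so commutes with the trace. By construction,
$$QW=v,\qquad\gamma^*W=BW-q\circ A.$$
These equations are affine over $\mathcal K$, so they also hold for $w$. Thus $Qw=v$ and $\gamma\cdot w=w$ for all $\gamma\in\mathbf H$. Differentiating along $\mathfrak l$ gives $\hat R_Xw=c(X)$. ∎

We can now identify the anomalies.

**Theorem 4.4.** For any covariant system and any $f\in\mathcal P\otimes\mathbf F_0$, the following are equivalent:

- a) $\mathbf Q_0u=\check f$ has a solution in $\mathcal D'(\mathbb R^n,E)$;
- b) $\hat{\mathbf Q}_0w=f$ has a rational solution;
- c) $[f]\in T$;
- d) $\mathbf Q_0u=\check f$ has a tempered solution.

In particular, the space of residues of $\mathbf Q_0$ is exactly $T$.

**Proof.** a)$\Rightarrow$b) is Proposition 4.3, and d)$\Rightarrow$a) is trivial.

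b)$\Rightarrow$c): Let $P$ be the least common denominator of the components of $w$, and let $X\in\mathfrak g_0$. Since $L_Xw+b_Xw$ is polynomial, so is $PL_Xw$. Hence $(L_XP)w=L_X(Pw)-PL_Xw$ is polynomial, and $P$ divides $L_XP$. As $L_X$ does not raise degrees, $P$ is a semi-invariant of $\mathfrak g_0$. By Lemma 4.2, $P\bar P\in\mathcal I$, and $P\bar Pf=\hat{\mathbf Q}_0(P\bar Pw)$.

c)$\Rightarrow$d): Let $Pf=\hat{\mathbf Q}_0q$, with $q$ polynomial and $0\ne P\in\mathcal I$. After multiplying by $\bar P$ we may assume $P\geq0$. For large $\operatorname{Re}s$ we have
$$\hat{\mathbf Q}_0(P^{s-1}q)=P^sf,\tag{4.4}$$
and by (B) this identity extends meromorphically. The right side tends to $f$ as $s\searrow0$, so it is regular at $s=0$ with value $f$. The constant Laurent coefficient of $P^{s-1}q$ at $s=0$ is therefore the Fourier transform of a tempered solution. ∎

### 4.3 Existence of on-shell extensions

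It remains to restore the scaling directions. On solutions of $\mathbf Q_0$ the operators $R_X$, $X\in\mathfrak g$, commute, because $[\mathfrak g,\mathfrak g]\subset\mathfrak g_0$. We call a solution of $\mathbf Q_0$ *almost invariant* if it is annihilated by a power of each $R_X$. For Lorentz transformations and dilations, these are the Lorentz covariant almost homogeneous distributions of [HW].

The formula
$$X\cdot(c,v)=\big(Y\mapsto\hat R_Xc(Y)-c([X,Y]),\ \hat R'_Xv\big)$$
satisfies $\hat{\mathbf Q}_0\hat R_Xw=X\cdot\hat{\mathbf Q}_0w$. So $\mathfrak g$ acts on $\operatorname{Coker}\mathbf Q_0$, the residue map of $\mathbf Q_0$ is equivariant, and $T$ is stable. Let $T^{\mathfrak g}$ be the subspace of $T$ annihilated by $\mathfrak g$. Let $Z$ be the space of solutions of the full system $\mathbf Q$ supported at $0$.

**Theorem 4.5.** Let $\mathbf Q$ be any covariant system.

1. Every almost invariant solution of finite degree on $\dot{\mathbb R}^n$ extends to an almost invariant solution on $\mathbb R^n$ if and only if $T^{\mathfrak g}=0$.
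2. If $\mathfrak g=\mathfrak g_0$, then $\mathbf Q$ is anomaly-free if and only if $T=0$.
3. If $\mathfrak g\ne\mathfrak g_0$ and $Z\ne0$, then $\mathbf Q$ has an anomaly.
4. If $Z=0$ and $T^{\mathfrak g}=0$, then $\mathbf Q$ is anomaly-free.

**Proof.** We use repeatedly that finitely many commuting operators, acting nilpotently on a nonzero vector, have a common null vector in the module it generates.

1. Suppose $T^{\mathfrak g}=0$, and let $u$ be almost invariant. Its residue for $\mathbf Q_0$ lies in $T$ by Theorem 4.4, and $\mathfrak g$ acts nilpotently on it. So the residue vanishes, and there is an extension $\dot u$ with $\mathbf Q_0\dot u=0$. Sufficiently long products of the $R_X$ map $\dot u$ into $\mathcal D'_0(E)$, and the $R_X$ do not raise degrees. Hence $\dot u$ generates a finite-dimensional module. Its component in the generalised joint kernel of the $R_X$ is almost invariant and still extends $u$.

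Conversely, let $0\ne[f]\in T^{\mathfrak g}$. The annihilator of $[f]$ in $\mathcal I$ is nonzero and stable under the $L_X$. These operators commute on $\mathcal I$ and do not raise degrees, so the annihilator contains a $\mathfrak g$-semi-invariant. Multiplying it by its conjugate, we get such a semi-invariant $P\ge0$, of weight $\lambda$ say. Use this $P$ in (4.4).

Since $L_XP^{s-1}=(s-1)\lambda(X)P^{s-1}$, the Laurent coefficients of $P^{s-1}$ of order $\le0$ at $s=0$ span a finite-dimensional $\mathfrak g$-module. So the solution constructed in Theorem 4.4 lies in a finite-dimensional $\mathfrak g$-module. Restrict it to $\dot{\mathbb R}^n$ and take its component in the generalised joint kernel. This is an almost invariant solution with residue $[f]\neq0$.

2. This follows directly from Theorem 4.4.

3. Take a semi-invariant $P$ whose weight has real part $\lambda\ne0$, and put $l=\log|P|$. The powers of $l$ are locally integrable and tempered. Since $l(e^{-ta_X}\xi)=l(\xi)+t\lambda(X)$, we have $L_Xl^i=i\lambda(X)l^{i-1}$ as distributions.

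Let $0\ne\check q_0\in Z$ and $q_{-1}=0$. Assuming that $\mathbf Q$ is anomaly-free, we construct polynomials $q_j$ with
$$Qq_j=0,\qquad\hat R_Xq_j=\lambda(X)q_{j-1}\quad(X\in\mathfrak g).\tag{4.5}$$
Given $q_0,\dots,q_{j-1}$, set
$$w=-\sum_{i=1}^j\frac{(-l)^i}{i!}\,q_{j-i}.$$
Then $Qw=0$, and the sum for $\hat R_Xw$ telescopes to $\lambda(X)q_{j-1}$. So $\hat{\mathbf Q}w$ is polynomial. As there are no anomalies, it equals $\hat{\mathbf Q}q_j$ for some polynomial $q_j$. This proves (4.5).

Choose $X$ with $\lambda(X)=1$, and a degree $k$ in which $q_0$ has a nonzero homogeneous component. The operator $\hat R_X$ preserves homogeneous components. By (4.5) it has Jordan chains of every length in the finite-dimensional space of homogeneous $E$-valued polynomials of degree $k$. This is impossible.

4. By part 1, a solution $u$ of $\mathbf Q$ of finite degree has an almost invariant extension $\dot u$. Each $R_X\dot u$ is an almost invariant solution supported at $0$. If it were nonzero, it would generate a nonzero element of $Z$. So $\mathbf Q\dot u=0$. ∎

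If the rows of $Q$ are homogeneous, and in particular if $F=0$, the on-shell extensions in parts 2 and 4 can be chosen with the same degree as $u$, by Remark 3.2.

#### Application — invariant distributions

Let $G\subset GL_n(\mathbb R)$ be any connected Lie subgroup, with Lie algebra $\mathfrak g$ acting dually on momentum space. Call $u$ invariant if $\langle u,\varphi\circ g\rangle=\langle u,\varphi\rangle$ for all $g\in G$.

**Corollary 4.6.** Every invariant distribution of finite degree on $\dot{\mathbb R}^n$ has an invariant extension if and only if both of the following hold:

- every semi-invariant has invariant modulus;
- $H^1(\mathfrak g,\mathcal P)$ is torsion-free over the ring of invariant polynomials.

The extension can then be chosen with the same degree.

**Proof.** Take $E=\mathbb C$, $b=0$ and $F=0$. Then $\delta\in Z$, so Theorem 4.5(3) forces $\mathfrak g=\mathfrak g_0$. In that case torsion classes are represented by cocycles, by (4.1), so $T$ is the torsion of $H^1(\mathfrak g,\mathcal P)$. Apply Theorem 4.5(2) and Remark 3.2. ∎

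For example, consider the Galilei boosts $x_0\partial_j$, $j=1,\dots,d$, on $\mathbb R^{1+d}$. Here $L_j=-\xi_j\partial_{\xi_0}$ and $\mathfrak g=\mathfrak g_0$. Let $w$ be rational with all $L_jw$ polynomial. If $d\ge2$, then $\partial_{\xi_0}w$ is polynomial, so $T=0$ and every boost invariant distribution of finite degree extends invariantly. If $d=1$, then $w=\xi_0/\xi_1$ gives an anomaly.

#### Application — groups without semi-invariants

**Corollary 4.7.** Fix $\mathfrak g$ and $a$. All covariant systems are anomaly-free if and only if every semi-invariant is constant.

**Proof.** If every semi-invariant is constant, then $\mathfrak g=\mathfrak g_0$ and $\mathcal I=\mathbb C$, so $T=0$. Conversely, let $P$ be a nonconstant semi-invariant. If $\mathfrak g\ne\mathfrak g_0$, Corollary 4.6 gives an anomaly. Otherwise take $E=F=\mathbb C$, $b=b'=0$ and $Q=P\bar P$. The class of $(0,1)$ is then a nonzero element of $T$. ∎

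#### Application — completely reducible actions and single generators

**Corollary 4.8.** Let $F=0$, let $a$ be completely reducible, and let $b$ be arbitrary. Then $T=0$, so almost invariant extensions always exist. The system is anomaly-free if and only if $\mathfrak g=\mathfrak g_0$ or $Z=0$.

**Proof.** In characteristic zero, complete reducibility passes to ideals and to tensor products. So $\mathfrak g_0$ acts completely reducibly on $\mathcal P$. For $0\ne P\in\mathcal I$ there is therefore an equivariant projection $\Pi:P^{-1}\mathcal P\to\mathcal P$. If $Pf=\hat{\mathbf Q}_0q$, then $f=\hat{\mathbf Q}_0\Pi(q/P)$. Hence $T=0$, and Theorem 4.5 gives the rest. ∎

For linear generators, the next statement replaces the sufficient conditions of [BW, Thm. 3.13] by an exact one. For scalar $B$ and $A\ne0$ with real spectrum, one can also use the solvability theorems of Felix [Fe].

**Corollary 4.9.** The operator $R=Ax\cdot\partial+B$ is anomaly-free if and only if $\{e^{tA}:t\in\mathbb R\}$ is bounded or $R$ is injective on $\mathcal D'_0(E)$.

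**Proof.** The operator $\hat R$ preserves the finite-dimensional spaces of homogeneous polynomials. If it is injective, its cokernel is therefore zero. Assume from now on that $Z\ne0$.

If $A$ has an eigenvalue off the imaginary axis, a linear semi-invariant shows that $\mathfrak g\ne\mathfrak g_0$, and Theorem 4.5(3) gives an anomaly. Otherwise $\mathfrak g=\mathfrak g_0$. If $A$ is then semisimple, which means that $e^{tA}$ is bounded, Corollary 4.8 shows that there is no anomaly.

If $A$ is not semisimple, there are nonzero linear forms with $L\ell_1=\nu\ell_1$ and $L\ell_2=\nu\ell_2+\ell_1$. So $\tau=\ell_2/\ell_1$ satisfies $L\tau=1$. Since $Z\neq0$, there is a polynomial $p$ outside $\hat R(\mathcal P\otimes E)$ which is annihilated by a power of $\hat R$. The finite sum
$$w=\sum_{j\ge0}\frac{(-1)^j\tau^{j+1}}{(j+1)!}\,\hat R^jp$$
is rational and satisfies $\hat Rw=p$. By Theorem 4.4, $[p]$ is an anomaly. ∎

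#### Example — a period in the remaining case

Theorem 4.5 does not decide strict covariance when $\mathfrak g\ne\mathfrak g_0$, $Z=0$ and $T^{\mathfrak g}\ne0$. Both outcomes occur in this case.

Let $\mathfrak g$ be spanned by $x\cdot\partial$, and let $Q$ be a scalar homogeneous elliptic polynomial of degree $n$. Then $\mathfrak g_0=0$, $Z=0$, $T=\mathcal P/Q\mathcal P$ and $T^{\mathfrak g}=\mathbb C\cdot[1]$.

A solution on $\dot{\mathbb R}^n$ is homogeneous of degree $0$. It has a unique homogeneous extension $\dot u$, which is tempered and satisfies $Q(D)\dot u=c\delta$ for some constant $c$. By Fourier transformation, a solution with $c\ne0$ exists if and only if $1/Q$ has a homogeneous extension to $\mathbb R^n$. By [Hö, Thm. 3.2.4], the system therefore has an anomaly if and only if
$$\int_{S^{n-1}}\frac{d\omega}{Q(\omega)}=0.$$
For $n=2$ this holds for $Q=(\xi_1+i\xi_2)^2$ and fails for $Q=\xi_1^2+\xi_2^2$. So the logarithms allowed in Theorem 4.5(1) cannot be dispensed with.

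## 5 Outlook

For covariant systems, the anomalies are now described by polynomial algebra, except for strict covariance in the case of the last example. We do not have a general criterion there, and the example shows that one would have to involve periods.

Our proof of rationality uses the linearity of the symmetries. It would be interesting to know whether a similar description holds for nonlinear actions with a fixed point, such as special conformal transformations, or for extensions across submanifolds, as required on curved space-times.

## References

[Be] I. N. Bernstein, *The analytic continuation of generalized functions with respect to a parameter*, Funct. Anal. Appl. 6 (1972).

[BF] R. Brunetti, K. Fredenhagen, *Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds*, Commun. Math. Phys. 208 (2000).

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

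[BW] D. Bahns, M. Wrochna, *On-shell extension of distributions*, arXiv:1210.5448.

[Da] N. V. Dang, *Renormalization of quantum field theory on curved space-times, a causal approach*, arXiv:1312.5674.

[DF] M. Dütsch, K. Fredenhagen, *Causal perturbation theory in terms of retarded products, and a proof of the Action Ward Identity*, Rev. Math. Phys. 16 (2004).

[DL] J. Denef, L. Lipshitz, *Power series solutions of algebraic differential equations*, Math. Ann. 267 (1984).

[EG] H. Epstein, V. Glaser, *The role of locality in perturbation theory*, Ann. Inst. H. Poincaré A 19 (1973).

[Fe] R. Felix, *Solvability of differential equations with linear coefficients of nilpotent type*, Proc. Amer. Math. Soc. 94 (1985); *Solvability of differential equations with linear coefficients of real type*, Trans. Amer. Math. Soc. 293 (1986).

[GSS] D. Gourevitch, S. Sahi, E. Sayag, *Analytic continuation of equivariant distributions*, arXiv:1608.03442.

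[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[HW] S. Hollands, R. M. Wald, *Existence of local covariant time ordered products of quantum fields in curved spacetime*, Commun. Math. Phys. 231 (2002).

[Ma] Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.

[Ni] N. M. Nikolov, *Cohomological analysis of the Epstein-Glaser renormalization*, arXiv:0712.2194.

[NST] N. M. Nikolov, R. Stora, I. Todorov, *Renormalization of massless Feynman amplitudes in configuration space*, arXiv:1307.6854.

[Pa] V. P. Palamodov, *Linear Differential Operators with Constant Coefficients*, Springer, 1970.

[PV] V. L. Popov, E. B. Vinberg, *Invariant theory*, in Algebraic Geometry IV, Springer, 1994.

[Ra] M. Raïs, *Solutions élémentaires invariantes*, Séminaire Goulaouic–Schwartz 1972–1973, exp. 14.

[Xi] J. Xiao, *Equivariant extension of $I_N$-finite tempered distributions on real flag varieties*, arXiv:2611.27202.
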